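\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem,hyperref}
\usepackage[T1]{fontenc}
\usepackage[centering]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\sub}{\operatorname{Sub}}
\newcommand{\ass}{\operatorname{ass}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\trdeg}{\operatorname{trdeg}}
\newcommand{\Tor}{\operatorname{Tor}}

\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]
\newtheorem{notation}[defin]{Notation}
\theoremstyle{plain}
\newtheorem{thm}[defin]{Theorem}
\newtheorem{prop}[defin]{Proposition}
\newtheorem{lem}[defin]{Lemma}
\newtheorem{cor}[defin]{Corollary}
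\newtheorem{thmmain}{Theorem}
\newtheorem{main-defin}{Definition}
\newtheorem*{main-cor}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[defin]{Remark}

\begin{document}

\title[Growth of actions of metabelian and solvable groups]{Growth of actions of metabelian groups and of finitely presented solvable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the growth of the Schreier graphs of faithful actions of finitely generated solvable groups. We prove that for a metabelian group, either some faithful action has polynomial growth or all faithful actions have exponential growth, and we give an algebraic criterion that decides between the two. In particular, all faithful actions of a finitely presented torsion-free metabelian group grow exponentially unless the group is virtually nilpotent. The previous lower bound was cubic.

We also extend the quadratic lower bound of Le Boudec and Matte Bon from finitely presented metabelian groups to finitely presented solvable groups of any derived length. They conjectured the analogous extension for torsion-free groups. We show that this conjecture fails in derived length three, and so does the dichotomy above.
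\end{abstract}

\maketitle

\section*{Introduction}

Consider a group $G$ generated by a finite symmetric set $S$ containing the identity, and a $G$-set $X$, which may have infinitely many orbits. The \textbf{growth of the action} is the function
\[\vol_{G,X}(n)=\max_{x\in X}|S^n\cdot x|.\]
Such functions are compared as usual: $f\preccurlyeq g$ means that $f(n)\le Cg(Cn)$ for some constant $C$, and $f\simeq g$ means that $f\preccurlyeq g\preccurlyeq f$. The action has \textbf{polynomial growth} if $\vol_{G,X}(n)\preccurlyeq n^c$ for some $c$. Following Le Boudec and Matte Bon \cite{LBMB22}, we say that $G$ has a \textbf{Schreier growth gap} $f(n)$ when the bound $\vol_{G,X}(n)\succcurlyeq f(n)$ holds for all faithful $G$-sets $X$.

By the theorem of Milnor and Wolf \cite{Mil68,Wol68}, the action of a finitely generated solvable group on itself has polynomial or exponential growth. Other actions are far less constrained. For instance the lamplighter group has faithful actions of growth $n^\alpha$ for all $\alpha\ge1$, and of growth $\exp(n^\beta)$ for all $0<\beta\le 1$ \cite[Prop.~2.3]{LBMB22}. The three main theorems of \cite{LBMB22} provide the following gaps, for finitely generated groups that are not virtually abelian:
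\begin{itemize}
\item $n^2$ for metabelian groups that are finitely presented or torsion-free (and $n^3$ when both conditions hold \cite[Cor.~6.26]{LBMB22});
\item $n^k$ for metabelian groups of Krull dimension $k$;
\item $\exp(n)$ for solvable groups of finite Pr\"ufer rank that are not virtually nilpotent.
\end{itemize}
Gaps for certain free products were found later in \cite{LBMBS25}. To our knowledge the bounds for solvable groups have not been improved since. In this article we determine exactly which metabelian groups have an exponential gap, and we settle whether the two quadratic gaps persist in higher derived length.

\subsection*{The method: thin maps}
The lower bounds in \cite{LBMB22} come from non-foldable subsets of $G$, whose finite parts embed in the graph of every faithful action. We obtain exponential bounds in a different way. An action of subexponential growth of a metabelian group gives rise to maps from $\Z^d$ to abelian groups, whose values along any path have subexponentially many subset sums. We call these maps thin. Our main tool, Theorem \ref{t-thin}, says that if a thin map with values in a $\Q$-vector space satisfies a non-trivial linear recurrence with integer coefficients, then it is annihilated by a product of difference operators $T^v-1$. This product depends only on the recurrence and on the bound for the number of subset sums.

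For maps $\Z^d\to\Z$ with finite image, the existence of such an annihilator is a theorem of Kari and Szabados \cite{KS20}, and the last step of our proof adapts their argument. Most of the work consists in bounding the size and the denominators of the values of suitable thin maps, about which nothing is assumed.

\subsection*{Metabelian groups}
Write a finitely generated metabelian group as an extension $1\to M\to G\to Q\to1$ with $M$ and $Q$ abelian. Then $M$ is a finitely generated $\Z Q$-module, so it has finitely many associated primes. Let $\p$ be a prime ideal of $\Z Q$ of characteristic zero, meaning that $\p\cap\Z=\{0\}$, and let $K$ be the fraction field of $\Z Q/\p$. We denote by $\trdeg(\p)$ the transcendence degree of $K$ over $\Q$, and by $\rk(\p)$ the torsion-free rank of the image of $Q$ in $K^\times$. One always has $\trdeg(\p)\le\rk(\p)$.

\begin{main-defin}
A prime ideal $\p$ of $\Z Q$ of characteristic zero is \textbf{cyclotomic} if $\trdeg(\p)=\rk(\p)$.
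\end{main-defin}

Our first result is a Milnor--Wolf dichotomy for the smallest growth of a faithful action.

\begin{thmmain}\label{t-dichotomy}
Let $G$ be a finitely generated metabelian group, and let $M,Q$ be as above.
\begin{enumerate}[label=\roman*)]
\item If every associated prime of $M$ of characteristic zero is cyclotomic, then $G$ has a faithful action of polynomial growth.
\item Otherwise, $G$ has a Schreier growth gap $\exp(n)$.
\end{enumerate}
\end{thmmain}

For finitely presented groups the criterion becomes simpler, and the gap $n^3$ of \cite{LBMB22} is replaced by the largest possible one. We write $\Tor(G')$ for the torsion subgroup of the derived subgroup $G'$.

\begin{main-cor}[Corollary \ref{c-fp-metab}]
A finitely presented metabelian group $G$ has a Schreier growth gap $\exp(n)$ if and only if $G/\Tor(G')$ is not virtually nilpotent. This is the case whenever $G$ is virtually torsion-free and not virtually nilpotent.
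\end{main-cor}

A typical example is Baumslag's group $\Z[T^{\pm1},(1+T)^{-1}]\rtimes\Z^2$, where the generators of $\Z^2$ act as multiplication by $T$ and $1+T$ \cite{Bau72}. Its non-abelian subgroups all have infinite rank, and the results of \cite{LBMB22} give the gap $n^3$. There is a single associated prime $\p$, with $\trdeg(\p)=1$ and $\rk(\p)=2$, so the gap is in fact exponential. Yet each of its reductions modulo a prime number has a faithful action of quadratic growth \cite[\S2.1.2]{LBMB22}.

Cyclotomic polynomials play a similar exceptional role in the spaced polynomial property, which Erschler, Frisch and Rychnovsky use to study Poisson boundaries \cite{EFR23}. That property concerns subset sums in the module itself, whereas here the sums are taken in arbitrary quotients of its additive group.

\subsection*{Solvable groups}
Our second result removes the restriction on the derived length from the finitely presented case of \cite[Th.~1]{LBMB22}.

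\begin{thmmain}\label{t-fp}
Every finitely presented solvable group that is not virtually abelian has a Schreier growth gap $n^2$.
\end{thmmain}

The reductions of Baumslag's group are finitely presented, so the exponent $2$ cannot be increased.

Conjecture 1 of \cite{LBMB22} predicts the same gap for all finitely generated solvable groups that are virtually torsion-free and not virtually abelian. It is verified there for linear groups, for groups whose Fitting series has torsion-free factors, and for actions with finitely many orbits. The first part of the next theorem disproves the conjecture. The second part shows that the dichotomy of Theorem \ref{t-dichotomy} is also specific to derived length two.

\begin{thmmain}\label{t-examples}
Among finitely generated solvable groups of derived length three, there exist:
\begin{enumerate}[label=\roman*)]
\item a torsion-free group of exponential growth with a faithful action of linear growth;
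\item for each $0<\beta<1$, a group with a Schreier growth gap $\exp(n^\beta)$ and a faithful action of growth $\simeq\exp(n^\beta)$.
\end{enumerate}
\end{thmmain}

The group in i) is not new. It belongs to a family that Le Boudec and Matte Bon constructed and proved to be torsion-free in \cite{LBMB24}, in order to show that the conjecture does not reduce to the metabelian case. Our contribution is to observe that for a suitable choice of parameters it has a faithful action of linear growth.

\subsection*{Guidelines}
Theorem \ref{t-examples} is proved in Section \ref{s-examples}, Theorem \ref{t-dichotomy} in Sections \ref{s-thin} and \ref{s-metab}, and Theorem \ref{t-fp} in Section \ref{s-fp}. These three parts can be read in any order.

\setcounter{tocdepth}{1}
\tableofcontents

\section{Preliminaries}

\subsection{Notation}
Finite generating sets are symmetric and contain the identity, and $|g|$ denotes word length. The derived series of $G$ is $G=G^{(0)}\ge G'=G^{(1)}\ge\cdots$, and $C_k$ is the cyclic group of order $k$. An abelian normal subgroup $M$ of $G$ is written additively when we regard it as a module over $\Z[G/M]$. The \textbf{subset sums} of a sequence $y_1,\dots,y_n$ in an abelian group are the elements $\sum_i\varepsilon_iy_i$ with $\varepsilon_i\in\{0,1\}$.

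\subsection{Growth of actions}\label{ss-growth}
Let $X$ be a $G$-set. We denote by $\cS(X)$ the closure of the set of point stabilisers in the compact space $\sub(G)\subset\{0,1\}^G$ of subgroups of $G$. We will use the following facts freely.
\begin{enumerate}
\item Up to $\simeq$, the function $\vol_{G,X}$ is independent of $S$. It does not increase, in the sense of $\preccurlyeq$, when $G$ is replaced by a finitely generated subgroup, or $X$ by an invariant subset or an equivariant quotient \cite[Prop.~1.6]{LBMB22}.
\item If $H\in\cS(X)$, then $\vol_{G,G/H}\preccurlyeq\vol_{G,X}$ \cite[Lem.~1.8]{LBMB22}.
\item Either $\vol_{G,X}(n)\succcurlyeq\exp(n)$, or $\log\vol_{G,X}(n)=o(n)$. This follows from Fekete's lemma, since $\vol_{G,X}(n+n')\le\vol_{G,X}(n)\vol_{G,X}(n')$.
\end{enumerate}

\subsection{Modules}\label{ss-modules}
Let $G$ be a finitely generated group, and $1\to M\to G\to Q\to 1$ an extension with $M,Q$ abelian. The ring $\Z Q$ is Noetherian and the module $M$ is finitely generated \cite{Hal54}. The set $\ass(M)$ of \textbf{associated primes} consists of the prime ideals that are annihilators of elements of $M$. We refer to \cite[Ch.~4]{Bou61} for the following properties.
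\begin{enumerate}[label=(M\arabic*)]
\item\label{M1} The set $\ass(M)$ is finite, and some product of its members annihilates $M$. An element of $\Z Q$ that lies in no associated prime acts injectively on $M$.
\item\label{M2} If $M\neq\{0\}$, there are submodules $M_\p$, for $\p\in\ass(M)$, such that $\bigcap_\p M_\p=\{0\}$ and $\ass(M/M_\p)=\{\p\}$.
\item\label{M3} The associated primes of $M/\Tor(M)$ are the associated primes of $M$ of characteristic zero. Here $\Tor(M)$ is the subgroup of elements of finite order.
\end{enumerate}

\subsection{Solvable groups}
We need three classical results. A finitely generated $\Z Q$-module is \textbf{tame} if, for each non-zero homomorphism $\chi\colon Q\to\R$, it is finitely generated over the monoid ring of $\{\chi\ge0\}$ or over that of $\{\chi\le0\}$.

\begin{thm}[Bieri--Strebel \cite{BS80}]\label{t-BS80}
In the setting of \S\ref{ss-modules}, if $G$ is finitely presented then every submodule of $M$ is tame.
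\end{thm}

\begin{thm}[Bieri--Strebel {\cite[Th.~A]{BS78}}]\label{t-BS78}
Let $G$ be a finitely presented solvable group and $\chi\colon G\to\Z$ an epimorphism. There are a finitely generated subgroup $B$ and an element $t$ with $\chi(t)=\pm1$ such that $B\le tBt^{-1}$ and $\ker\chi=\bigcup_{n\ge0}t^nBt^{-n}$.
\end{thm}

\begin{thm}[Lennox, see {\cite[2.3.14]{LR04}}]\label{t-Lennox}
A subgroup of a finitely generated solvable group that contains a positive power of every element has finite index.
\end{thm}

\section{Limiting examples}\label{s-examples}

This section contains the two constructions behind Theorem \ref{t-examples}. Both groups visibly have derived length at most three. They cannot be metabelian, by \cite[Th.~1]{LBMB22} and Theorem \ref{t-dichotomy} respectively.

\subsection{A torsion-free group acting with linear growth}
Let $D=\langle a,b\mid a^2,b^2\rangle$ be the infinite dihedral group. Its derived subgroup $D'=\langle(ab)^2\rangle$ is infinite cyclic, and all elements of the coset $abD'$ have infinite order. Put $X_0=\Z$, put $X_k=\Z/(2k+2)\Z\times D$ for $k\ge1$, and let $X=\bigsqcup_{k\ge0}X_k$. We define two permutations $s,t$ of $X$. On $X_0$, the element $s$ is the translation by $1$ and $t$ is the identity. On $X_k$ with $k\ge1$, we set
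\[t(i,y)=(i+1,y),\qquad
s(i,y)=\begin{cases}(i,ay)&\text{if }i=0,\\ (i,by)&\text{if }i=k,\\ (i,y)&\text{otherwise.}\end{cases}\]
The group $G=\langle s,t\rangle$ acts faithfully on $X$ and embeds in $\Z\times\prod_k D\wr C_{2k+2}$. It is the group of \cite[\S2]{LBMB24} for the parameters $d_n=n+1$ and $k_n=2n+2$. The next lemma is proved in that article, and we recall the argument.

\begin{lem}[\cite{LBMB24}]
The group $G$ is torsion-free and has exponential growth.
\end{lem}

\begin{proof}
Put $s_i=t^ist^{-i}$, and write $g\in G$ as $s_{i_1}^{\pm1}\cdots s_{i_l}^{\pm1}t^m$. Since $g$ adds $m$ to the first coordinate of every $X_k$ with $k\ge1$, it has infinite order if $m\ne0$. Assume that $m=0$. Then $g$ acts on $X_k$ by $(i,y)\mapsto(i,g_k(i)y)$ for some elements $g_k(i)\in D$. Let $E$ be the set of integers that occur an odd number of times among $i_1,\dots,i_l$.

If $E$ is empty, all the $g_k(i)$ lie in $D'$, so $g$ is trivial or of infinite order. If $|E|=1$, then $g$ translates $X_0$ by an odd integer. If $|E|\ge2$, put $k=\max E-\min E$. The elements of $E$ are distinct modulo $2k+2$. On $X_k$, the element $s_i$ contributes the letter $a$ at position $i$ and the letter $b$ at position $i+k$. Therefore $g_k(\max E)\in abD'$.

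Thus $g$ has infinite order whenever $E\ne\varnothing$, and $G$ is torsion-free. It also follows that the $2^n$ elements $s_1^{\varepsilon_1}\cdots s_n^{\varepsilon_n}$ with $\varepsilon_i\in\{0,1\}$ are distinct. They have length $O(n)$.
\end{proof}

Together with the lemma, the following proposition proves Theorem \ref{t-examples} i).

\begin{prop}
For $S=\{1,s^{\pm1},t^{\pm1}\}$ we have $\vol_{G,X}(n)\le14n+3$.
\end{prop}

\begin{proof}
The bound is clear on $X_0$. Let $k\ge1$, and follow a path of length at most $n$ in the Schreier graph, starting from a given point $(i,y)\in X_k$. At the end of the path, the first coordinate has at most $\min(2n+1,2k+2)$ possible values.

The second coordinate can be multiplied by $a$ only when the first one is $0$, and by $b$ only when the first one is $k$. Moving between these two positions takes at least $k$ steps. Hence $y$ gets multiplied by a word in $a,b$ in which the letter changes at most $n/k$ times. Since $a^2=b^2=1$, this word represents an element of $D$ of length at most $n/k+1$, and there are at most $2n/k+3$ such elements. So the ball of radius $n$ around $(i,y)$ has cardinality at most
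\[\Big(\frac{2n}{k}+3\Big)\min(2n+1,2k+2)\le\frac{2n}{k}(2k+2)+3(2n+1)\le14n+3.\qedhere\]
\end{proof}

\begin{remark}
By \cite[Th.~7.14]{LBMB22}, every faithful action of this group with finitely many orbits has at least quadratic growth.
\end{remark}

\subsection{Gaps of intermediate growth}
Fix $0<\beta<1$ and let $\Omega=\{\lfloor j^{1/\beta}\rfloor: j\ge0\}$. An interval of length $n$ contains $O(n^\beta)$ points of $\Omega$, uniformly in its position, and $[0,n]$ contains at least $n^\beta$ of them. Let $E$ be the $\mathbb F_2$-vector space with basis $(e_i)_{i\in\Omega}$, and put $e_i=0$ for $i\in\Z\setminus\Omega$. On the set $Y=\Z\times E\times\mathbb F_2$ define
\[t(i,e,c)=(i+1,e,c),\qquad s(i,e,c)=(i,e+e_i,c),\]
and let $u$ be the transposition exchanging $(0,0,0)$ and $(0,0,1)$. The action of $\langle s,t\rangle$ on $\Z\times E$ is a lamplighter action of the kind used in \cite[Prop.~2.3]{LBMB22}. The group $G_\beta=\langle s,t,u\rangle$ lies in the iterated unrestricted wreath product of the three abelian groups $\mathbb F_2$, $E$ and $\Z$. The next proposition proves Theorem \ref{t-examples} ii).

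\begin{prop}
The group $G_\beta$ has a Schreier growth gap $\exp(n^\beta)$, and $\vol_{G_\beta,Y}(n)\simeq\exp(n^\beta)$.
\end{prop}

\begin{proof}
A word of length $n$ applied to $(i,e,c)$ changes $i$ by at most $n$, and changes $e$ by a combination of the $e_j$ with $|j-i|\le n$. Hence $\vol_{G_\beta,Y}(n)\le2(2n+1)2^{O(n^\beta)}$. It remains to prove the gap.

Let $K$ be the group generated by the commuting involutions $t^{-i}st^i$ with $i\in\Omega\cap[0,n]$. Its elements have length at most $3n+1$. Since $t^{-i}st^i$ maps $(0,e,c)$ to $(0,e+e_i,c)$, we have $|K|\ge2^{n^\beta}$, and the conjugates $kuk^{-1}$ with $k\in K$ are pairwise disjoint transpositions. They generate an abelian group $U$, which is a free $\mathbb F_2K$-module with basis $u$. In particular $z=\sum_{k\in K}k\cdot u$ is a non-trivial element of $U$.

Let $X$ be a faithful $G_\beta$-set. It suffices to find a point of $X$ with trivial stabiliser in $K$. Choose $x\in X$ not fixed by $z$. The group $K$ permutes the $U$-orbits, and we let $K_0$ be the stabiliser of the orbit $Ux$. Identify this orbit with the vector space $W=U/U_x$. Then $U_x$ is a $K_0$-submodule, and $K_0$ acts on $W$ by affine maps $k*w=k\cdot w+c_k$. Consider the affine map
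\[\sigma\colon W\to W,\qquad\sigma(w)=\sum_{k\in K_0}k*w.\]
Its linear part is the action of $\nu=\sum_{k\in K_0}k$. This is non-zero, because $z\in\nu U$ has non-zero image in $W$. So $\sigma(w)\ne0$ for some $w$. If $w$ had a non-trivial stabiliser in $K_0$, each term of $\sigma(w)$ would occur an even number of times, and $\sigma(w)$ would vanish. Since the stabiliser in $K$ of a point of $Ux$ is contained in $K_0$, the point $w$ is as required.
\end{proof}

\section{Thin maps and linear recurrences}\label{s-thin}

This section is devoted to Theorem \ref{t-thin}, on which the exponential bound in Theorem \ref{t-dichotomy} rests.

\begin{notation}
We write $|v|$ for the $\ell^1$-norm of $v\in\Z^d$. A \textbf{path} is a sequence $b_1,\dots,b_n$ in $\Z^d$ with $|b_{i+1}-b_i|\le1$. Elements of $\Z[\Z^d]$ are written as Laurent polynomials $P=\sum_v c_vT^v$, and we set
\[\supp P=\{v:c_v\ne0\},\qquad\|P\|=\sum_v|c_v|,\qquad P^{[n]}=\sum_vc_vT^{nv}.\]
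They act on maps $f$ from $\Z^d$ to an abelian group by $(T^vf)(b)=f(b+v)$. A \textbf{difference product} is a finite, possibly empty, product of elements $T^v-1$ with $v\ne0$. To each $P\ne0$ we attach the difference product
\[F_P=\prod_{\substack{v,w\in\supp P\\ v\ne w}}\big(T^{\kappa(v-w)}-1\big),\qquad\text{where }\kappa=\|P\|!\,.\]
\end{notation}

\subsection{Thin maps}

\begin{defin}
A \textbf{gauge} is a non-decreasing function $h\colon\N\to\R_+$ with $h(n)=o(n)$. A map $f$ from $\Z^d$ to an abelian group is \textbf{$h$-thin} if for every path $b_1,\dots,b_n$, the sequence $f(b_1),\dots,f(b_n)$ has at most $2^{h(n)}$ distinct subset sums.
\end{defin}

\begin{thm}\label{t-thin}
Let $P\in\Z[\Z^d]$ be non-zero and let $h$ be a gauge. There exists $k\ge1$ with the following property: if an $h$-thin map $f$ from $\Z^d$ to a $\Q$-vector space is annihilated by a power of $P$, then $F_P^kf=0$.
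\end{thm}

Fix a non-principal ultrafilter $\omega$ on $\N$. Given maps $f_n\colon\Z^d\to V_n$ to abelian groups, their \textbf{ultraproduct} is the map $\Z^d\to\prod_\omega V_n$ that sends $b$ to the class of $(f_n(b))_n$. This operation commutes with the action of $\Z[\Z^d]$. If the $V_n$ are $\Q$-vector spaces, so is $\prod_\omega V_n$.

\begin{lem}\label{l-basic}
Let $f$ be an $h$-thin map.
\begin{enumerate}[label=\roman*)]
\item The translates of $f$, and its compositions with homomorphisms, are $h$-thin. If $f'$ is $h'$-thin with the same target, then $f+f'$ is $(h+h')$-thin. In particular $Pf$ is $\|P\|h$-thin.
\item\label{i-subseq} If $b_1,\dots,b_n\in\Z^d$ satisfy $n+\sum_i|b_{i+1}-b_i|\le L$, then $f(b_1),\dots,f(b_n)$ has at most $2^{h(L)}$ distinct subset sums.
\item An ultraproduct of $h$-thin maps is $h$-thin.
\end{enumerate}
\end{lem}

\begin{proof}
Part i) is immediate. In ii), the $b_i$ form a subsequence of a path with at most $L$ terms. For iii), finitely many subset sums that are distinct in the ultraproduct are distinct in $\omega$-almost every factor.
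\end{proof}

In the rest of this section all maps take values in $\Q$-vector spaces, which may vary from one map to another.

\subsection{Bounding multiplicities}
We first show that if a power of a difference product annihilates a thin map, then the exponent can be bounded in terms of the gauge. By composing with linear forms, it is enough to prove the two statements of this subsection for maps with values in $\Q$.

\begin{lem}\label{l-one-factor}
Let $v\ne0$ and let $h$ be a gauge. There exists $k\ge1$ such that every $h$-thin map annihilated by a power of $T^v-1$ is annihilated by $(T^v-1)^k$.
\end{lem}

\begin{proof}
Let $f\colon\Z^d\to\Q$ be such a map, and let $b\in\Z^d$. The function $\pi(n)=f(b+nv)$ is a polynomial. We may assume that it is non-zero, and we must bound its degree $e$. The polynomials $\pi(n),\pi(n+1),\dots,\pi(n+e)$ are linearly independent, since their span contains polynomials of each degree $0,\dots,e$. Their $2^{e+1}$ subset sums are therefore distinct polynomials, and take distinct values at any large enough integer. Lemma \ref{l-basic} \ref{i-subseq} gives $e+1\le h\big((e+1)(|v|+1)\big)$. As $h(n)=o(n)$, this bounds $e$ in terms of $h$ and $v$.
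\end{proof}

\begin{prop}\label{p-multiplicity}
Let $F$ be a difference product and let $h$ be a gauge. There exists $k\ge1$ such that every $h$-thin map annihilated by a power of $F$ is annihilated by $F^k$.
\end{prop}

\begin{proof}
We use induction on the number of factors, the case $F=1$ being trivial. Write $F=\Delta F_1$ with $\Delta=T^v-1$. By induction there is a power $E$ of $F_1$ that annihilates every $3h$-thin map annihilated by some power of $F_1$.

Let $f\colon\Z^d\to\Q$ be $h$-thin with $F^jf=0$, where $j\ge1$, and put $u=F_1^jf$. Since $\Delta^ju=0$, we have
\[T^{nv}u=\sum_{l<j}\binom nl\Delta^lu\qquad\text{for all }n\ge0.\]
Let $\tilde f$ be the ultraproduct of the maps $T^{nv}f$, and let $\beta_l\in\prod_\omega\Q$ be the class of the sequence $\big(\binom nl\big)_n$. Then $F_1^j\tilde f=\sum_{l<j}(\Delta^lu)\,\beta_l$. The $\beta_l$ are linearly independent over $\Q$, because a non-zero polynomial has finitely many roots. Choose $\Q$-linear forms $\lambda_l$ on $\prod_\omega\Q$ with $\lambda_l(\beta_{l'})=\delta_{ll'}$, and define
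\[f_0=f,\qquad f_l=\lambda_l\circ\tilde f\quad(0<l<j),\qquad f_j=0.\]
These maps are $h$-thin, and $F_1^jf_l=\Delta^lu$ for $0\le l\le j$.

It follows that for $l<j$, the map $\Delta f_l-f_{l+1}$ is $3h$-thin and annihilated by $F_1^j$. So it is annihilated by $E$, that is, $\Delta Ef_l=Ef_{l+1}$. Consequently $\Delta^jEf=Ef_j=0$. Now $Ef$ is $\|E\|h$-thin, and $E$ depends only on $F_1$ and $h$. By Lemma \ref{l-one-factor} we get $\Delta^{k'}Ef=0$ for some $k'$ independent of $f$ and $j$. It remains to choose $k$ such that $\Delta^{k'}E$ divides $F^k$.
\end{proof}

\subsection{Reduction to finite dimension}
We now begin the proof of Theorem \ref{t-thin}, which is by induction on $d$. For $d=0$ the element $P$ is a non-zero integer, so $f=0$.

\begin{notation}
Until the end of this section, we fix $d\ge1$ and assume that Theorem \ref{t-thin} holds in all smaller dimensions. We fix $P$ and $h$, put $F=F_P$, and let $k$ be given by Proposition \ref{p-multiplicity} for $F$ and $h$. We also fix $j\ge1$. Let $\cG$ be the class of all maps $F^kf$, where $f$ is $h$-thin and $P^jf=0$.
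\end{notation}

Since $k$ does not depend on $j$, it suffices to show that all maps in $\cG$ are zero. This class has the following properties.
\begin{enumerate}[label=(G\arabic*)]
\item\label{G1} It is stable under translations, composition with linear maps, and ultraproducts.
\item\label{G2} Its members are annihilated by $P^j$, and are $h_1$-thin for the gauge $h_1=\|F^k\|h$.
\item\label{G3} A member of $\cG$ that is annihilated by a power of $F$ is zero.
\end{enumerate}
The first two follow from Lemma \ref{l-basic}, and the third from the choice of $k$.

\begin{lem}\label{l-half-space}
Let $\chi\colon\Z^d\to\R$ be a non-zero homomorphism. If $g\in\cG$ vanishes on $\{\chi<0\}$, then $g=0$.
\end{lem}

\begin{proof}
Multiplying $P$ by a monomial changes neither $F$ nor $\cG$, so we may assume that the maximum of $\chi$ on $\supp P$ is $0$. Let $\Lambda=\ker\chi$, which has rank less than $d$, and let $P_0\ne0$ be the sum of the terms of $P$ with exponent in $\Lambda$. Then $P^j=P_0^j-P_1$, where $\chi\le-\delta$ on $\supp P_1$ for some $\delta>0$. From $P^jg=0$ we get $P_0^{jn}g=P_1^ng$ for all $n$, and the right-hand side vanishes on $\{\chi<n\delta\}$.

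Hence for each $b\in\Z^d$, the map $v\mapsto g(b+v)$ on $\Lambda$ is annihilated by a power of $P_0$. Once a basis of $\Lambda$ is chosen, Lemma \ref{l-basic} \ref{i-subseq} shows that these maps are all thin for a common gauge $n\mapsto h_1(Cn)$. By the induction hypothesis, a single power of $F_{P_0}$ annihilates all of them, and therefore annihilates $g$. Finally $F_{P_0}$ divides $F$, because $\supp P_0\subset\supp P$ and $\|P_0\|\le\|P\|$. So $g=0$ by \ref{G3}.
\end{proof}

For $g\in\cG$, let $V_g$ be the linear span of $g(\Z^d)$. The next proof is a linear version of the usual compactness argument that produces non-expansive half-spaces, as in \cite{BL97}.

\begin{lem}\label{l-window}
There is a ball $B=\{v\in\Z^d:|v|\le\rho\}$, with $\rho\in\N$, such that $g(b+B)$ spans $V_g$ for all $g\in\cG$ and $b\in\Z^d$. In particular $\dim V_g\le|B|$.
\end{lem}

\begin{proof}
We claim that for large $\rho$, a member of $\cG$ that vanishes on $B$ is zero. Otherwise there are non-zero maps $g_n\in\cG$ vanishing on larger and larger balls. Let $b_n$ be a point of minimal Euclidean norm $\|b_n\|_2$ with $g_n(b_n)\ne0$, and let $\xi$ be the $\omega$-limit of the unit vectors $b_n/\|b_n\|_2$. Since $\|b_n\|_2\to\infty$, every $b$ with $\langle\xi,b\rangle<0$ satisfies
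\[\|b_n+b\|_2^2-\|b_n\|_2^2=2\langle b_n,b\rangle+\|b\|_2^2<0\]
for $\omega$-almost all $n$. So the ultraproduct of the maps $T^{b_n}g_n$ vanishes on the half-space $\{\langle\xi,\cdot\rangle<0\}$, but not at $0$. This contradicts Lemma \ref{l-half-space}, and proves the claim.

The lemma follows by applying the claim to the composition of $T^bg$ with the quotient by the span of $g(b+B)$.
\end{proof}

\subsection{Sizes and denominators}
Suppose, towards a contradiction, that $\cG$ contains a non-zero map. By Lemma \ref{l-window} we can choose $g\in\cG$ such that $r=\dim V_g\ge1$ is maximal. We keep this map $g$ for the rest of the section. Let $B'$ be the ball of radius $\rho+1$.

\begin{lem}\label{l-patterns}
There are a finite set $\Phi\subset\Q$ and, for each $b\in\Z^d$, a basis $\mathcal B_b\subset g(b+B)$ of $V_g$, such that the coordinates in $\mathcal B_b$ of all vectors of $g(b+B')$ belong to $\Phi$.
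\end{lem}

\begin{proof}
Let $K_b\subset\Q^{B'}$ be the space of linear relations among the vectors $g(b+a)$, $a\in B'$. It has codimension $r$. Suppose that there are points $b_n$ for which the spaces $K_{b_n}$ are pairwise distinct. Let $\tilde g\in\cG$ be the ultraproduct of the maps $T^{b_n}g$, and let $K$ be the space of relations among the vectors $\tilde g(a)$, $a\in B'$. As $K$ is finite dimensional, it is contained in $K_{b_n}$ for $\omega$-almost all $n$. Thus $K$ lies in two distinct subspaces of codimension $r$. This gives $\dim V_{\tilde g}>r$, against the choice of $g$.

So only finitely many spaces $K_b$ occur. For each of them, choose $r$ points $a_i\in B$ such that the vectors $g(b+a_i)$ form a basis $\mathcal B_b$ of $V_g$. This condition on the $a_i$ depends only on $K_b$, and so do the coordinates in $\mathcal B_b$ of the vectors $g(b+a)$ with $a\in B'$.
\end{proof}

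Let $\cU$ be the set of functions $u\colon\Z^d\to\Q$ of the form $u(a)=\lambda(g(b+a))$, where $b\in\Z^d$ and $\lambda$ belongs to the basis dual to $\mathcal B_b$. Each $u\in\cU$ is $h_1$-thin. Moreover, by Lemma \ref{l-patterns}:
\begin{itemize}
\item[$(*)$] we have $u(B)\subset\Phi$, and for every $a\in\Z^d$, each value of $u$ on $a+B'$ is a linear combination, with coefficients in $\Phi$, of $r$ values of $u$ on $a+B$.
\end{itemize}

\begin{prop}\label{p-height}
There are positive integers $D_L$ and a function $\eta(L)=o(L)$ such that for all $u\in\cU$ and all $a$ with $|a|\le L$, the number $D_Lu(a)$ is an integer of absolute value at most $2^{\eta(L)}$.
\end{prop}

\begin{proof}
Let $N$ be a common denominator for $\Phi$. By $(*)$, all functions in $\cU$ take values in $\Z[1/N]$. Let $\Pi$ be the finite set consisting of $\infty$ and of the prime divisors of $N$. For $\ell\in\Pi$, let $|\cdot|_\ell$ be the corresponding absolute value on $\Q$, with its usual normalisation. Choose $C\ge2$ such that $r|\varphi|_\ell\le C$ for all $\varphi\in\Phi$ and $\ell\in\Pi$.

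Fix $u\in\cU$ and $\ell\in\Pi$, and put $\mu(a)=\max_{c\in a+B}|u(c)|_\ell$. By $(*)$ we have $\mu(0)\le C$, and $\mu(a')\le C\mu(a)$ whenever $|a-a'|\le1$. Suppose that $|a|\le L$ and $\mu(a)>C^{2s}$ for some integer $s\ge1$. On a geodesic from $0$ to $a$, let $a_i$ be the first vertex at which $\mu>C^{2i}$, for $1\le i\le s$. Then
\[C^{2i}<\mu(a_i)\le C^{2i+1}.\]
So the $a_i$ are distinct and non-zero, they appear in order along the geodesic, and $s\le L$.

Choose $c_i\in a_i+B$ with $|u(c_i)|_\ell=\mu(a_i)$. Then $|u(c_{i+1})|_\ell>2|u(c_i)|_\ell>0$, so each $|u(c_i)|_\ell$ exceeds the sum of the preceding ones. By the triangle inequality, the $2^s$ subset sums of $u(c_1),\dots,u(c_s)$ are distinct. On the other hand,
\[s+\sum_i|c_{i+1}-c_i|\le s+L+2\rho s\le(2\rho+2)L.\]
Lemma \ref{l-basic} \ref{i-subseq} therefore gives $s\le s_L$, where $s_L=\lfloor h_1((2\rho+2)L)\rfloor=o(L)$.

We have shown that $|u(a)|_\ell\le C_L:=C^{2s_L+2}$ for all $u\in\cU$, $\ell\in\Pi$ and $|a|\le L$. Let $D_L$ be the product, over the primes $\ell\in\Pi$, of the largest power of $\ell$ not exceeding $C_L$. Then $D_Lu(a)$ is an integer of absolute value at most $C_L^{|\Pi|}=2^{o(L)}$.
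\end{proof}

\subsection{Dilating the recurrence}
The last step follows \cite[Lem.~7 and 8]{KS20}. Since our functions are unbounded, we raise the Frobenius congruence to a high power, a device familiar from Dobrowolski's work on Lehmer's problem \cite{Dob79}. Let $J$ be the ideal of elements of $\Q[\Z^d]$ having a power that annihilates $g$.

\begin{lem}\label{l-frobenius}
Let $A\in J\cap\Z[\Z^d]$, and let $p>\|A\|$ be a prime number. Then $A^{[p]}\in J$.
\end{lem}

\begin{proof}
Choose $e\ge1$ with $A^eg=0$, and write $A^{[p]}=A^p+pU$ with $U\in\Z[\Z^d]$. Let $c\ge1$ be an integer such that $A^p$ and $U$ are supported in the ball of radius $c$. For $n\ge e$ the binomial formula gives
\[(A^{[p]})^ng=p^{n-e}\,W_ng,\qquad\text{where }W_n=\sum_{i<e}\binom nip^{e-i}A^{pi}U^{n-i}\in\Z[\Z^d].\]
The same identity holds with $g$ replaced by any $u\in\cU$. Both $(A^{[p]})^n$ and $W_n$ are supported in the ball of radius $cn$. So by Proposition \ref{p-height}, the number $D_{cn}\cdot\big((A^{[p]})^nu\big)(0)$ is an integer divisible by $p^{n-e}$, of absolute value at most $\|A\|^n2^{\eta(cn)}$.

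Since $p>\|A\|$ and $\eta(cn)=o(n)$, we can choose $n$, independently of $u$, so that this bound is less than $p^{n-e}$. Then $\big((A^{[p]})^nu\big)(0)=0$ for all $u\in\cU$. By the definition of $\cU$, this says that for every $b$, all coordinates of $\big((A^{[p]})^ng\big)(b)$ in the basis $\mathcal B_b$ vanish. Hence $(A^{[p]})^ng=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-thin}]
Write $P=\sum c_vT^v$ and $\kappa=\|P\|!$. We have $P\in J$ by \ref{G2}, and $\|P^{[n]}\|=\|P\|$ for all $n\ge1$. For $i\ge0$, all prime factors of $1+i\kappa$ exceed $\|P\|$. Repeated use of Lemma \ref{l-frobenius} therefore gives $P^{[1+i\kappa]}\in J$.

Let $z\in(\mathbb C^\times)^d$ be a common zero of $J$. Then
\[\sum_{v\in\supp P}c_vz^v\,(z^{\kappa v})^i=0\qquad\text{for all }i\ge0.\]
The numbers $c_vz^v$ are non-zero, so the Vandermonde determinant of the $z^{\kappa v}$ vanishes. Thus $z^{\kappa v}=z^{\kappa w}$ for two distinct $v,w\in\supp P$, which means that $F(z)=0$. By the Nullstellensatz, $F$ belongs to the radical ideal $J$. Now \ref{G3} gives $g=0$, a contradiction. Hence all maps in $\cG$ are zero, and the induction is complete.
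\end{proof}

\section{Metabelian groups}\label{s-metab}

Here we deduce Theorem \ref{t-dichotomy} and its corollary.

\subsection{A criterion for an exponential gap}
The following statement does not require $G$ to be metabelian.

\begin{thm}\label{t-criterion}
Let $G$ be a finitely generated group, $M$ an abelian normal subgroup, and $\Lambda\cong\Z^d$ a subgroup of $G/M$. Assume that some $m\in M$ satisfies the following:
\begin{enumerate}[label=\roman*)]
\item $Pm=0$ for some non-zero $P\in\Z\Lambda$;
\item $Fm$ has infinite order for every difference product $F\in\Z\Lambda$.
\end{enumerate}
Then $G$ has a Schreier growth gap $\exp(n)$.
\end{thm}

\begin{proof}
Identify $\Lambda$ with $\Z^d$. Choose a generating set $S$ of $G$ that contains $m$ and lifts of the standard basis of $\Lambda$. Suppose that $X$ is a faithful $G$-set whose growth is not exponential. By \S\ref{ss-growth}, the function $h(n)=\log_2\vol_{G,X}(2n)$ is a gauge. For $x\in X$, let $M_x$ be the stabiliser of $x$ in $M$, and define
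\[f_x\colon\Z^d\to M/M_x,\qquad f_x(v)=T^vm+M_x.\]
Clearly $Pf_x=0$.

We claim that $f_x$ is $h$-thin. Given a path $b_1,\dots,b_n$, choose lifts $g_i\in G$ of the $b_i$ such that $s_i=g_i^{-1}g_{i+1}$ belongs to $S$. In multiplicative notation, the element $\sum_i\varepsilon_iT^{b_i}m$ is
\[\prod_{i=1}^ng_im^{\varepsilon_i}g_i^{-1}=g_1\big(m^{\varepsilon_1}s_1m^{\varepsilon_2}\cdots s_{n-1}m^{\varepsilon_n}\big)g_n^{-1}.\]
It sends $x$ into the set $g_1S^{2n}g_n^{-1}x$, which has at most $2^{h(n)}$ points. Since an element of $M$ is determined modulo $M_x$ by where it sends $x$, the claim follows.

Let $k$ be given by Theorem \ref{t-thin} for $P$ and $h$. The element $w=F_P^km$ has infinite order, so for each $n$ there is a point $x_n\in X$ that is not fixed by $n!\,w$. Let $f\colon\Z^d\to V$ be the ultraproduct of the maps $f_{x_n}$. It is $h$-thin and $Pf=0$. For every $l\ge1$ we have $lw\notin M_{x_n}$ as soon as $n\ge l$. Hence $(F_P^kf)(0)$, which is the class of the sequence $(w+M_{x_n})_n$, has infinite order in $V$. The composition of $f$ with $V\to V\otimes\Q$ is then not annihilated by $F_P^k$, which contradicts Theorem \ref{t-thin}.
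\end{proof}

\subsection{Actions of polynomial growth}
In the rest of this section, $G$ is a finitely generated group and $1\to M\to G\to Q\to1$ is an extension with $M,Q$ abelian.

\begin{notation}\label{n-splitting}
Let $\p$ be a prime ideal of $\Z Q$ of characteristic zero. We denote by $Q_0$ the subgroup of elements of $Q$ whose image in $\Z Q/\p$ is a root of unity. The quotient $Q/Q_0$ is free abelian of rank $\rk(\p)$, and we fix a splitting $Q=Q_0\times Q_1$.
\end{notation}

The fraction field of $\Z Q/\p$ is algebraic over the subfield generated by the image of $Q_1$. So $\p$ is cyclotomic exactly when a basis of $Q_1$ is algebraically independent in this field, that is,
\begin{equation}\label{e-cyclotomic}
\p\text{ is cyclotomic}\iff\p\cap\Z Q_1=\{0\}.
\end{equation}
In that case $\Z Q/\p$ is the group ring of $Q_1$ over the image of $\Z Q_0$, which is a ring of cyclotomic integers.

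\begin{lem}\label{l-short-elements}
There are a finite set $\Sigma\subset M$ and a constant $C$ such that for $n\ge1$, every element of $M\cap S^n$ is a sum of at most $Cn^2$ terms $\pm q\sigma$, with $\sigma\in\Sigma$, $q\in Q$ and $|q|\le Cn^2$.
\end{lem}

\begin{proof}
Take a finite presentation of $Q$ with generating set $S$, and let $\Sigma$ be the set of values of its relators in $G$. The Dehn function of $Q$ is at most quadratic. So a word of length at most $n$ that is trivial in $Q$ bounds a van Kampen diagram with $O(n^2)$ cells and edges. It is therefore freely equal to a product of $O(n^2)$ conjugates of relators and their inverses, with conjugating words of length $O(n^2)$. Evaluating this product in $G$ proves the lemma.
\end{proof}

For a homomorphism $\lambda$ from $M$ to an abelian group, we denote by $X_\lambda$ the $G$-set $G/\ker\lambda$.

\begin{lem}\label{l-upper}
Let $\vol_Q$ be the growth of $Q$ with respect to the image of $S$. Then
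\[\vol_{G,X_\lambda}(n)\le\vol_Q(n)\cdot\max_{q\in Q}\big|\{\lambda(qm):m\in M\cap S^{2n}\}\big|.\]
\end{lem}

\begin{proof}
Let $g\in G$, and let $q$ be the image of $g^{-1}$ in $Q$. Choose a representative $\gamma\in S^n$ for each coset of $M$ that meets $S^n$. Every element of $S^n$ has the form $\gamma m$ with $m\in M\cap S^{2n}$. The point $\gamma mg\ker\lambda=\gamma g(g^{-1}mg)\ker\lambda$ depends only on $\gamma$ and $\lambda(qm)$.
\end{proof}

\begin{prop}\label{p-polynomial}
Suppose that $\ass(M)=\{\p\}$, where $\p$ is cyclotomic or contains a non-zero integer. Then $G$ has a faithful action of polynomial growth.
\end{prop}

\begin{proof}
By \ref{M1} we have $\p^cM=\{0\}$ for some $c\ge1$. If $\p$ contains a non-zero integer, then $M$ has finite exponent $e$, and the homomorphisms $\lambda\colon M\to\Z/e\Z$ separate points. The disjoint union of the corresponding sets $X_\lambda$ is faithful, and has growth at most $e\vol_Q(n)$ by Lemma \ref{l-upper}. (Compare \cite[Prop.~2.2]{LBMB22}.)

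Assume now that $\p$ is cyclotomic, and use Notation \ref{n-splitting}. Choose $e\ge1$ such that $q^e-1\in\p$ for all $q\in Q_0$. For $q\in Q_0$, $a\in\Z$ and $0\le b<e$, we have the following equality of operators on $M$:
\[q^{ae+b}=q^b\sum_{i<c}\binom ai(q^e-1)^i.\]
Apply this to a finite set of generators of $Q_0$ and take products. We obtain finitely many elements $u_1,\dots,u_l\in\Z Q_0$ such that every $q\in Q_0$ acts on $M$ as an integer combination of the $u_i$, with coefficients bounded by a fixed polynomial in $|q|$.

In particular $M$ is a finitely generated $\Z Q_1$-module. By \eqref{e-cyclotomic} and \ref{M1}, the non-zero elements of the domain $\Z Q_1$ act injectively on $M$. Hence $M$ embeds in a free module $(\Z Q_1)^s$. Let $\lambda\colon M\to\Z^s$ be the map that reads the coefficient of the identity of $Q_1$ in each coordinate. For every non-zero $m\in M$, the set $\lambda(Q_1m)$ is finite and contains a non-zero vector. So $\ker\lambda$ contains no non-trivial normal subgroup of $G$, and $X_\lambda$ is faithful.

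To estimate its growth, define $\hat\lambda\colon M\to\Z^{sl}$ by $\hat\lambda(m)=(\lambda(u_1m),\dots,\lambda(u_lm))$. Let $\Sigma$ be as in Lemma \ref{l-short-elements}, and put
\[\Theta=\{q_1u_i\sigma: q_1\in Q_1,\ 1\le i\le l,\ \sigma\in\Sigma\}.\]
The set $\Theta$ is $Q_1$-invariant and $\hat\lambda(\Theta)$ is finite. By Lemma \ref{l-short-elements} and the choice of the $u_i$, there is a polynomial $\pi$ such that every $m\in M\cap S^{2n}$ is a sum of at most $\pi(n)$ elements of $\pm\Theta$. Therefore the vectors $\hat\lambda(q_1m)$, with $q_1\in Q_1$ and $m\in M\cap S^{2n}$, all lie in a ball of $\Z^{sl}$ of radius $O(\pi(n))$.

Finally, fix $q=q_0q_1\in Q_0\times Q_1$. Since $q_0$ acts as a combination of the $u_i$, the vector $\lambda(qm)$ is determined by $\hat\lambda(q_1m)$. So the maximum in Lemma \ref{l-upper} is $O(\pi(n)^{sl})$, and $X_\lambda$ has polynomial growth.
\end{proof}

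\subsection{The dichotomy}

\begin{proof}[Proof of Theorem \ref{t-dichotomy}]
Assume first that all associated primes of characteristic zero are cyclotomic. If $M=\{0\}$, we let $G$ act on itself. Otherwise let $M_\p$ be the submodules given by \ref{M2}. They are finitely many normal subgroups of $G$ with trivial intersection. Each group $G/M_\p$ has a faithful action of polynomial growth by Proposition \ref{p-polynomial}. The disjoint union of these actions is a faithful action of $G$ of polynomial growth.

Assume now that the annihilator of some $m\in M$ is a prime $\p$ of characteristic zero that is not cyclotomic. We apply Theorem \ref{t-criterion} with $\Lambda=Q_1$. Its first condition holds by \eqref{e-cyclotomic}. The ideal $\p$ contains no non-zero integer, and no element $q-1$ with $q\in Q_1\setminus\{1\}$. Being prime, it contains no product of such elements, so the second condition holds as well.
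\end{proof}

\subsection{Finitely presented metabelian groups}

\begin{cor}\label{c-fp-metab}
Let $G$ be a finitely presented metabelian group. If $G/\Tor(G')$ is virtually nilpotent, then $G$ has a faithful action of polynomial growth. Otherwise $G$ has a Schreier growth gap $\exp(n)$. The second case occurs whenever $G$ is virtually torsion-free and not virtually nilpotent.
\end{cor}

\begin{proof}
Take $M=G'$ and $Q=G/G'$, and put $\overline M=M/\Tor(M)$ and $\overline G=G/\Tor(M)$. By \ref{M3}, $\ass(\overline M)$ is the set of associated primes of $M$ of characteristic zero.

We claim that $\p\in\ass(\overline M)$ is cyclotomic if and only if $\rk(\p)=0$. One direction is clear. Suppose that $\p$ is cyclotomic and $Q_1\ne\{1\}$, and let $\chi\colon Q\to\R$ be a non-zero homomorphism that is trivial on $Q_0$. Recall that $\Z Q/\p$ is a group ring of $Q_1$. In any submodule that is finitely generated over the monoid ring of $\{\chi\ge0\}$, the function $\chi$ is uniformly bounded below on supports, so this submodule is proper. The same holds for $-\chi$. Thus $\Z Q/\p$ is not tame. Since it embeds in $M$, this contradicts Theorem \ref{t-BS80}, and the claim is proved.

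In view of Theorem \ref{t-dichotomy}, we must check that $\overline G$ is virtually nilpotent if and only if $\rk(\p)=0$ for all $\p\in\ass(\overline M)$. If these ranks vanish, some finite index subgroup of $Q$ is contained in $1+\p$ for all $\p\in\ass(\overline M)$. By \ref{M1} it acts nilpotently on $\overline M$, so its preimage in $\overline G$ is nilpotent. Conversely, suppose that $\overline G$ has a normal subgroup of finite index $e$ that is nilpotent of class at most $c$. Then $e(q^e-1)^c$ annihilates $\overline M$ for all $q\in Q$. Hence every $\p\in\ass(\overline M)$ contains all the elements $q^e-1$, and $\rk(\p)=0$.

The last assertion holds because a torsion-free subgroup of $G$ embeds in $\overline G$.
\end{proof}

\section{Finitely presented solvable groups}\label{s-fp}

We turn to Theorem \ref{t-fp}. Call a $G$-set $X$ \textbf{subquadratic} if the bound $\vol_{G,X}(n)\succcurlyeq n^2$ fails. We first describe transitive subquadratic actions, and then treat all orbits at once by compactness. Lennox's theorem and the compactness of $\cS(X)$ were already applied to subquadratic actions in \cite[\S7.4]{LBMB22}.

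\subsection{Transitive actions}

\begin{prop}\label{p-character}
Let $G$ be a finitely generated solvable group, and $H$ a subgroup of infinite index such that $G/H$ is subquadratic. Then there are a finite index subgroup $G_0\le G$ and an epimorphism $\chi\colon G_0\to\Z$ that vanishes on $H\cap G_0$.
\end{prop}

\begin{proof}
Choose $i$ such that $G_1=HG^{(i)}$ has finite index in $G$ and $K=HG^{(i+1)}$ has infinite index. The subgroup $N=K\cap G^{(i)}$ is normalised by $H$. It is also normalised by $G^{(i)}$, since it contains $G^{(i+1)}$. So it is normal in $G_1$, and
\[\overline G:=G_1/N=A\rtimes\overline K,\qquad\text{where }A=G^{(i)}/N\text{ and }\overline K=K/N.\]
The group $A$ is abelian and infinite, and it acts freely on the subquadratic $\overline G$-set $G_1/K$. Hence the number of elements of $A$ of length at most $n$ in $\overline G$ is not $\succcurlyeq n^2$. In particular $A$ does not contain $\Z^2$.

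Let $a\in A$ and $g\in\overline G$. We argue as in \cite{Mil68}. The subset sums of $a,g\cdot a,\dots,g^{n-1}\cdot a$ have length $O(n)$ in $\overline G$, so for some $n$ two of them coincide. Thus $a$ is annihilated by a non-zero polynomial in $g$ with coefficients in $\{0,\pm1\}$. It follows that the subgroup generated by all $g^j\cdot a$, $j\in\Z$, is finitely generated. It has torsion-free rank at most one, so its automorphism group is finite, and a positive power of $g$ centralises $a$. Since $g$ is arbitrary, Theorem \ref{t-Lennox} shows that $a$ has finitely many conjugates in $\overline G$.

The group $A$ is generated by the conjugates of the $A$-components of a finite generating set of $\overline G$. So $A$ is finitely generated, and its centraliser $\overline K_0$ in $\overline K$ has finite index. Being infinite, $A$ maps onto $\Z$. Let $G_0$ be the preimage of $A\times\overline K_0$ in $G_1$, and let $\chi$ be the composition $G_0\to A\to\Z$. The image of $H\cap G_0$ in $\overline G$ lies in $\overline K_0$, so $\chi$ vanishes on $H\cap G_0$.
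\end{proof}

\begin{prop}\label{p-transitive}
In the setting of Proposition \ref{p-character}, assume that $G$ is finitely presented. Then there are a finite index subgroup $G_2\le G$ and an epimorphism $G_2\to\Z$ whose kernel is contained in $H$.
\end{prop}

\begin{proof}
Let $G_0$ and $\chi$ be given by Proposition \ref{p-character}. The $G_0$-set $Y=G_0/(H\cap G_0)$ is subquadratic, and $\chi$ descends to a map $Y\to\Z$ with $\chi(gy)=\chi(g)+\chi(y)$. The group $G_0$ is finitely presented, so Theorem \ref{t-BS78} expresses $\ker\chi$ as an ascending union $\bigcup_{n\ge0}t^nBt^{-n}$, with $B$ finitely generated and $\chi(t)=\pm1$.

We claim that the $B$-orbits in $Y$ have bounded cardinality. Otherwise, for each $n$ there is $y\in Y$ with $|By|>n$. By connectedness, the ball of radius $n$ around $y$ in the Schreier graph of $B$ contains distinct points $y_0,\dots,y_n$. The map $\chi$ is constant on them. So the points $t^jy_i$ with $0\le i,j\le n$ are distinct, and they lie at distance $O(n)$ from $y$. This is impossible since $Y$ is subquadratic.

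A finitely generated group has finitely many subgroups of each finite index. The claim therefore implies that the image of $B$ in $\operatorname{Sym}(Y)$ is finite. The images of the subgroups $t^nBt^{-n}$ form an ascending chain of finite groups of the same order, so they coincide, and $\ker\chi$ has finite image in $\operatorname{Sym}(Y)$. Let $K$ be the kernel of the action of $G_0$ on $Y$. Then $K\le H\cap G_0\le\ker\chi$, and $K$ has finite index in $\ker\chi$. So $G_2=K\langle t\rangle$ has finite index in $G$, and $G_2/K\cong\Z$.
\end{proof}

\subsection{General actions}
Theorem \ref{t-fp} is the case of faithful actions in the following statement.

\begin{thm}
Let $G$ be a finitely presented solvable group and $X$ a subquadratic $G$-set. Then the image of $G$ in $\operatorname{Sym}(X)$ is virtually abelian.
\end{thm}

\begin{proof}
For each $H\in\cS(X)$, the $G$-set $G/H$ is subquadratic by \S\ref{ss-growth}. We attach to $H$ a finitely generated subgroup $B_H\le H$, and a finite index normal subgroup $L_H$ of $G$ whose derived subgroup $L_H'$ is contained in $H$.
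\begin{itemize}
\item If $H$ has finite index, we put $B_H=H$ and let $L_H$ be the normal core of $H$.
\item Otherwise, let $K\le H$ be the kernel of the epimorphism $G_2\to\Z$ given by Proposition \ref{p-transitive}. We let $L_H$ be the normal core of $G_2$, so that $L_H'\le K$. Theorem \ref{t-BS78}, applied to $G_2$, expresses $K$ as an ascending union $\bigcup_{n\ge0}t^nB_Ht^{-n}$ with $B_H$ finitely generated.
\end{itemize}
The set $\mathcal O_H=\{J\in\cS(X):B_H\le J\}$ is an open neighbourhood of $H$ in $\cS(X)$.

We claim that every $J\in\mathcal O_H$ contains $L_H'$. This is clear if $H$ has finite index. In the other case, consider the group $G/L_J'$. It is finitely generated and virtually abelian, so its ascending chains of subgroups stabilise. Hence $t^nB_Ht^{-n}$ and $t^{n+1}B_Ht^{-n-1}$ have the same image in $G/L_J'$ for some $n$, and then for all $n$ by conjugation. Therefore
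\[L_H'\le K\le B_HL_J'\le J,\]
as claimed.

By compactness, finitely many sets $\mathcal O_{H_1},\dots,\mathcal O_{H_l}$ cover $\cS(X)$. The subgroup $L=\bigcap_iL_{H_i}$ has finite index in $G$, and $L'$ is contained in every point stabiliser. So the image of $L$ in $\operatorname{Sym}(X)$ is abelian.
\end{proof}

\section{Additional comments}

Two questions are left open. First, in case i) of Theorem \ref{t-dichotomy} we have not determined the smallest polynomial degree of a faithful action. The lower bounds of \cite[\S6]{LBMB22} apply to these groups and are sharp in several examples, while the degree obtained from Proposition \ref{p-polynomial} has not been optimised. Second, we do not know whether the last assertion of Corollary \ref{c-fp-metab} holds for finitely presented solvable groups of higher derived length. Theorem \ref{t-criterion} gives a sufficient condition for an exponential gap in any derived length, but the general bound proved here for these groups is the quadratic one of Theorem \ref{t-fp}.

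\begin{thebibliography}{LBMBS25}

\bibitem[Bau72]{Bau72}
G.~Baumslag, \emph{A finitely presented metabelian group with a free abelian derived group of infinite rank}, Proc. Amer. Math. Soc. \textbf{35} (1972), 61--62.

\bibitem[BL97]{BL97}
M.~Boyle and D.~Lind, \emph{Expansive subdynamics}, Trans. Amer. Math. Soc. \textbf{349} (1997), 55--102.

\bibitem[Bou61]{Bou61}
N.~Bourbaki, \emph{Alg\`ebre commutative, Chapitres 3 et 4}, Hermann, Paris, 1961.

\bibitem[BS78]{BS78}
R.~Bieri and R.~Strebel, \emph{Almost finitely presented soluble groups}, Comment. Math. Helv. \textbf{53} (1978), 258--278.

\bibitem[BS80]{BS80}
R.~Bieri and R.~Strebel, \emph{Valuations and finitely presented metabelian groups}, Proc. London Math. Soc. (3) \textbf{41} (1980), 439--464.

\bibitem[Dob79]{Dob79}
E.~Dobrowolski, \emph{On a question of Lehmer and the number of irreducible factors of a polynomial}, Acta Arith. \textbf{34} (1979), 391--401.

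\bibitem[EFR23]{EFR23}
A.~Erschler, J.~Frisch, and M.~Rychnovsky, \emph{Poisson boundary for upper-triangular groups}, arXiv:2305.13231.

\bibitem[Hal54]{Hal54}
P.~Hall, \emph{Finiteness conditions for soluble groups}, Proc. London Math. Soc. (3) \textbf{4} (1954), 419--436.

\bibitem[KS20]{KS20}
J.~Kari and M.~Szabados, \emph{An algebraic geometric approach to Nivat's conjecture}, Inform. and Comput. \textbf{271} (2020), 104481. Numbering as in arXiv:1605.05929.

\bibitem[LBMB22]{LBMB22}
A.~Le~Boudec and N.~Matte~Bon, \emph{Growth of actions of solvable groups}, arXiv:2205.11924. Numbering as in the version dated July 13, 2022.

\bibitem[LBMB24]{LBMB24}
A.~Le~Boudec and N.~Matte~Bon, \emph{Some torsion-free solvable groups with few subquotients}, Math. Proc. Cambridge Philos. Soc. \textbf{176} (2024), 279--286.

\bibitem[LBMBS25]{LBMBS25}
A.~Le~Boudec, N.~Matte~Bon, and V.~Salo, \emph{On the growth of actions of free products}, Groups Geom. Dyn. \textbf{19} (2025), 661--680.

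\bibitem[LR04]{LR04}
J.~Lennox and D.~Robinson, \emph{The theory of infinite soluble groups}, Oxford University Press, Oxford, 2004.

\bibitem[Mil68]{Mil68}
J.~Milnor, \emph{Growth of finitely generated solvable groups}, J. Differential Geometry \textbf{2} (1968), 447--449.

\bibitem[Wol68]{Wol68}
J.~A. Wolf, \emph{Growth of finitely generated solvable groups and curvature of Riemannian manifolds}, J. Differential Geometry \textbf{2} (1968), 421--446.

\end{thebibliography}

\end{document}
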